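# Cutoff for the hard-sphere birth and death process

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the spatial birth and death process whose equilibrium is the hard-sphere gas, on a $d$-dimensional torus of volume $n$. We show that at every activity for which the gas has strong spatial mixing, the process has cutoff in total variation at time $\max\{1,1/(2\gamma)\}\log n$, where $\gamma$ is the spectral gap of the infinite system. When $\gamma>1/2$ we also find the shape of the transition. It is a Gumbel curve, whose position is fixed by the density of the densest sphere packing.

## 1. Introduction

In the *hard-sphere birth and death process*, balls of unit diameter are proposed at random places and times. A ball is kept if it overlaps no ball already present, and each ball is removed after an exponential time. The process is a standard way of simulating the hard-sphere gas [18; 19], and it also serves as a model of adsorption with desorption.

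A family of Markov processes has *cutoff* if its worst-case distance from equilibrium falls from near 1 to near 0 during a period much shorter than the mixing time [4]. For the hard-sphere gas at small activity, exponential convergence and a spectral gap were obtained in [1; 2; 6; 12]. Helmuth, Perkins and Petti [10] and Michelen and Perkins [15] proved strong spatial mixing on larger ranges of activity, with mixing bounds of order $n\log n$ steps for closely related chains. These bounds leave the constant undetermined, and we know of no earlier cutoff theorem for an interacting birth and death process in the continuum. In Section 2 we give such a theorem, with the constant, under the sole assumption of strong spatial mixing.

The closest earlier work is that of Lubetzky and Sly [13; 14], who proved cutoff at time $(2\gamma)^{-1}\log n$ for lattice spin systems. Their argument uses a coupling of all initial states that coalesces outside a sparse set. Such a coupling is available throughout the mixing regime for monotone systems, and at sufficiently high temperature for other systems. Pedrotti and Salez [16] use curvature to obtain cutoff for the lattice hard-core model at low fugacity.

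Hard spheres differ from the systems in [13] in two ways. They have no useful monotonicity. Also, the law of the process has a singular part for as long as any initial ball may survive, so no logarithmic Sobolev inequality holds. The second difference changes the answer: at low activity the mixing time is about twice the value suggested by the lattice formula.

Section 3 contains examples and open problems. The proofs occupy Sections 4–7.

## 2. Cutoff theorems

### 2.1. The framework

Fix $d\ge1$ and an *activity* $\lambda>0$. Let $B(v)$ be the open ball of radius 1 about $v$, and let $\beta$ be its volume. A *configuration* is a set $x$ of points, called particles, at mutual distances at least 1. A point $v$ is *free* for $x$ if $B(v)\cap x=\emptyset$, and we then write $x+v$ for $x\cup\{v\}$.

For bounded Borel $A\subset\mathbb R^d$, let $\pi_A$ be the law of a Poisson process of intensity $\lambda$ on $A$, conditioned to be a configuration. In the *dynamics on $A$*, each particle dies at rate 1, and particles are born at the free points of $A$ with intensity $\lambda$. This process is reversible for $\pi_A$, with Dirichlet form
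$$\mathcal E_A(f)=\lambda\int\pi_A(dx)\int_A \mathbf 1_{\{v\text{ free}\}}\,(f(x+v)-f(x))^2\,dv .$$
A boundary condition simply removes some balls from $A$.

We write $\|\mu-\nu\|$ for total variation distance and $\mu|_D$ for the law of the particles in $D$. We assume throughout that *strong spatial mixing* holds. That is, there are $C,c>0$ such that for all bounded Borel $A,A'$ and every Borel $D$ contained in a unit ball,
$$\big\|\pi_A|_D-\pi_{A'}|_D\big\|\le C\exp\big(-c\,\mathrm{dist}(D,A\triangle A')\big). \tag{2.1}$$

Under (2.1), $\pi_A$ converges locally to a measure $\pi$ as $A\uparrow\mathbb R^d$. The dynamics on $\mathbb R^d$ has a semigroup $(P_t)$ which is symmetric on $L^2(\pi)$. Its *spectral gap* $\gamma$ is the largest number such that $\mathrm{Var}_\pi(P_tf)\le e^{-2\gamma t}\,\mathrm{Var}_\pi f$ for all $f$ and $t$. We shall see that $\gamma>0$. Set
$$\alpha:=\min\{1,2\gamma\}.$$

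For $L\in\mathbb N$, let $X^x_t$ be the dynamics on the torus $(\mathbb R/L\mathbb Z)^d$ started from $x$, and let $\pi_L$ be its equilibrium. Put $n=L^d$ and
$$D_L(t):=\sup_x\|\mathrm{Law}(X_t^x)-\pi_L\|.$$

### 2.2. The cutoff time and profile

**Theorem 2.1.** (Cutoff) *Assume (2.1). As $L\to\infty$,*
$$D_L(\tau\log n)\to\begin{cases}1&\text{if }0<\tau<\max\{1,1/(2\gamma)\},\\ 0&\text{if }\tau>\max\{1,1/(2\gamma)\}.\end{cases}$$

Let $|x|$ be the number of particles in $x$. Let $\rho_*:=\lim_{L\to\infty}n^{-1}\max_x|x|$ be the number of balls per unit volume in a densest packing.

**Theorem 2.2.** (Gumbel profile) *Assume (2.1) and $\gamma>1/2$. Fix $a\in\mathbb R$ and let $t=\log n+a$. Then, uniformly in $x$,*
$$\|\mathrm{Law}(X_t^x)-\pi_L\|=1-(1-e^{-t})^{|x|}+o(1).$$
*In particular, $D_L(\log n+a)\to1-\exp(-\rho_*e^{-a})$.*

### 2.3. Remarks

1. The two terms in Theorem 2.1 have different origins. The last initial particle dies at about time $\log n$. A local bias of size $e^{-\gamma t}$ is lost among the equilibrium fluctuations at about time $(2\gamma)^{-1}\log n$.
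2. Michelen and Perkins [15] prove (2.1) for $\lambda<e/\Delta$, where $\Delta\le\beta$ is the potential-weighted connective constant. Thus Theorem 2.1 holds unconditionally for $\lambda<e/\beta$, in every dimension.
3. It is known that $\gamma\ge1-\lambda\beta$ [2; 12]. Thus Theorem 2.2 holds unconditionally for $\lambda<1/(2\beta)$.
4. The idea of comparing the torus with a product of small boxes comes from [13]. In place of the coupling used there, we use an information bound (Section 5) and an inclusion–exclusion argument over concentric shells (Section 6).

## 3. Examples and open problems

### 3.1. Examples

For $d=3$, the theorem of Hales [8] gives $\rho_*=\sqrt2$. Hence for $\lambda<3/(8\pi)$, the time at which $D_L$ falls to $\varepsilon\in(0,1)$ is
$$\log(\sqrt2\,L^3)-\log\log\frac1{1-\varepsilon}+o(1).$$

For $d=1$ (hard rods), (2.1) holds for every $\lambda$. Indeed, explore two systems from the outside inwards. At each step there is a chance, bounded away from zero, that both have an empty unit interval on each side, after which they can be made to agree. So hard rods have cutoff at every activity.

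Both cases of Theorem 2.1 occur for hard rods. Here $\pi$ is a renewal process whose spacings are 1 plus an exponential variable of rate $p$, where $pe^p=\lambda$. Let $\varphi$ be the characteristic function of a spacing. The test function $\sum_v e^{ikv}$, summed over a long interval, gives
$$\gamma\le |1-\varphi(k)|^2/(1-|\varphi(k)|^2).$$
Choosing $k$ near $2\pi$ with $\varphi(k)>0$ shows that $\gamma\to0$ as $\lambda\to\infty$.

### 3.2. Open problems

We do not determine the window or the profile when $\gamma\le1/2$. It would also be of interest to treat the dynamics in which a fixed number of balls make small displacements, to which our argument does not apply.

## 4. Construction and local estimates

Constants $C,c>0$ may change from line to line and do not depend on $L$. Cubes have integer corners unless stated otherwise. We use the Hellinger distance $H$, given by $H^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. It satisfies $H^2/2\le\|\mu-\nu\|\le H$ and decreases under Markov kernels. Also, $H^2$ is jointly convex, and subadditive over products. If $\mu$ is within total variation distance $b$ of a probability measure $(1+g)\nu$, then
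$$H^2(\mu,\nu)\le 2\|g\|_{L^2(\nu)}^2+4b. \tag{4.1}$$

### 4.1. The graphical construction

We use the construction of Harris [9], in the form given for continuum systems by Penrose [17, Sections 4.1 and 6]. Divide space into *cells* of side $1/(2d)$, each of which can hold at most one particle. The *noise* $\omega$ consists of a space-time Poisson process of *attempts*, of intensity $\lambda$, and a rate 1 Poisson clock for each cell. An attempt creates a particle if its location is free. When a clock rings, its cell is emptied.

A *chain* is a sequence of attempts at increasing times, each within distance 1 of the previous one. A disagreement between two copies of the process can travel only along a chain. The expected number of chains of $k$ attempts in $[0,t]$ that begin, or end, in a given unit cube is at most $\lambda^k\beta^{k-1}t^k/k!$. Hence for some $C_0\geq 1$, as in [17, Lemma 6.2],
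$$P[\text{there is such a chain}]\le e^{-k},\qquad k\ge C_0(t+1). \tag{4.2}$$
This bound involves neither the initial state nor the clocks. It shows that the dynamics on $\mathbb R^d$ is the local limit of the dynamics on large cubes.

### 4.2. Functional inequalities

We need an auxiliary lattice model; discretizations of this kind appear in [7]. Let $R$ be a large integer, put $\eta=R^{-2d-1}$, and divide space into *grid cubes* of side $\eta$. Two points *$\eta$-conflict* if every point of the grid cube of one is at distance less than 1 from every point of the grid cube of the other.

Define $\pi_A^\eta$ and its dynamics using $\eta$-conflict in place of overlap. Then $\pi_A$ is $\pi^\eta_A$ conditioned on having no overlap. Both measures are dominated by the Poisson process. Counting pairs at distance in $[1-2\sqrt d\,\eta,1)$ therefore gives
$$\|\pi_A^\eta-\pi_A\|\le C\eta R^d\quad\text{if $A$ lies in a cube of side $R$.} \tag{4.3}$$

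**Lemma 4.1.** *Suppose $D\subset A\cap A'$ lies in a cube of side $a$, and $\mathrm{dist}(D,A\triangle A')\ge r$. Then*
$$\big|\log\big(d\pi_A|_D/d\pi_{A'}|_D\big)\big|\le Ca^de^{-cr}.$$
*For the $\eta$-model inside a cube of side $R$, the same holds with the bound $Ca^d(e^{-cr}+\eta R^d)$.*

*Proof.* Relative to the Poisson process, the density of $\pi_A|_D$ at a configuration $\{v_1,\dots,v_k\}$ is proportional to
$$\prod_{i\le k}\pi_{A_i}[B(v_i)\text{ is empty}],\qquad A_i=A\setminus\Big(D\cup\bigcup_{j<i}B(v_j)\Big).$$
Here $k\le Ca^d$, and each factor is at least $e^{-\lambda\beta}$. By (2.1), each factor changes by at most $Ce^{-cr}$ when $A$ is replaced by $A'$. For the $\eta$-model, argue in the same way and use (4.3) as well. ∎

**Lemma 4.2.** (a) *For all bounded $A$, we have $\mathrm{Var}_{\pi_A}f\le C\mathcal E_A(f)$. Consequently $\gamma>0$.*

(b) *Let $A$ be a union of grid cubes inside a cube of side $R$. If $f$ depends only on which grid cubes are occupied, then $\mathrm{Ent}_{\pi^\eta_A}(f^2)\le C(\log R)\,\mathcal E^\eta_A(f)$.*

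*Proof.* We use the recursion of [1; 3], which rests on Cesi's inequality [3, Proposition 2.1]. Let $\mathcal F_1,\mathcal F_2$ be $\sigma$-fields. Suppose the conditional law on $\mathcal F_1$ given $\mathcal F_2$ has density within $\varepsilon$ of 1 relative to the unconditional law, with $\varepsilon$ small. The inequality states that
$$\mathrm{Ent}\,g\le(1+C\varepsilon)\,E[\mathrm{Ent}(g|\mathcal F_1)+\mathrm{Ent}(g|\mathcal F_2)].$$
Linearizing gives the same inequality for the variance.

For a rectangle $W$ with integer corners, let $K(W)$ be the best constant, in (a) or in (b), over all allowed $A\subset W$. Suppose the longest side $a$ of $W$ exceeds a large constant $a_0$. Across the middle third of that side choose $\lfloor a^{1/3}\rfloor$ disjoint slabs of width $\lfloor\sqrt a\rfloor$. Each slab is the overlap of a splitting $W=W_1\cup W_2$.

By Lemma 4.1, Cesi's inequality applies to the configurations outside $W_1$ and outside $W_2$, with $\varepsilon\le C/a$. Averaging over the slabs gives
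$$K(W)\le(1+Ca^{-1/3})\max K(W_i).$$
Within $d$ such steps the longest side shrinks by a factor $2/3$. So $K(W)$ is at most a constant times its maximum over rectangles with sides at most $a_0$.

In such a rectangle the dynamics is empty at time 1 with probability at least $c$, from any start. Hence its gap is at least $c$, which proves (a). The bound on $\gamma$ follows on letting $A\uparrow\mathbb R^d$ and using (4.2).

In case (b), every state in such a rectangle has probability at least $c\eta^{C}$. For a finite reversible chain, the logarithmic Sobolev constant is at most $C(1+\log(1/\pi_{\min}))$ times the Poincaré constant [5, Corollary A.4]. This proves (b). ∎

### 4.3. Convergence in a box

Put $s_R:=C_1\log^2R$, where $C_1$ is a sufficiently large constant. The next two lemmas combine hypercontractivity with (4.2), as in [11; 13].

**Lemma 4.3.** *Let $A$ be a cube of side $R$, possibly with one unit ball removed, and let $u\le R$. Run the dynamics on $A$ from any configuration. Condition on the death times of the initial particles, and suppose these are all at most $u-s_R\ge0$. Then the density of the law at time $u$ has norm at most $C$ in $L^2(\pi_A)$.*

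*Proof.* Let $A^\eta$ be the union of the grid cubes that meet $A$. Run the $\eta$-dynamics on $A^\eta$ with the same initial particles and the same death times. In any configuration, its free set contains the true free set, and exceeds it in volume by at most $C\eta R^d$. By the likelihood formula for point processes, the true path law is at most $\exp(C\eta R^du)\le C$ times the path law of the $\eta$-dynamics.

Once the initial particles are dead, the particles of the $\eta$-dynamics are independent and uniform within their grid cubes, given which cubes are occupied. The occupied cubes form a finite reversible chain with $\log\log(1/\pi_{\min})\le C\log R$.

If such a chain satisfies $\mathrm{Ent}(f^2)\le K\mathcal E(f)$, then from any start its density has bounded $L^2$ norm after time $K\log\log(1/\pi_{\min})$ [5, Theorem 3.7]. By Lemma 4.2(b), this time is at most $s_R$. Finally, $\pi_A\ge\pi^\eta_{A^\eta}$ on the set of true configurations in $A$. ∎

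**Lemma 4.4.** *Let $Q$ be a cube of side $R\ge2$ in the torus, with $L\ge 6R$. For $u\le\sqrt R$ and all $x$,*
$$H^2\big(\mathrm{Law}(X^x_u)|_Q,\ \pi|_Q\big)\le\exp(C\log^2R-\alpha u).$$

*Proof.* We may assume $R$ is large. Let $Q^+$ and $A$ be the concentric cubes of sides $3R$ and $5R$. By (4.2) we may use the dynamics on $A$, at a cost $CR^de^{-R/2}$ in total variation. Write $s_*=s_{5R}$ and $\gamma'=\min\{\gamma,1\}$.

Condition on the death times of the initial particles in $A$, and let $\theta$ be the last of them (or 0 if there are none). Suppose $\theta\le u-s_*$. By Lemmas 4.3 and 4.1, the law on $Q^+$ at time $\theta+s_*$ is $f\pi|_{Q^+}$ with $\|f\|_2\le C$. By (4.2), the law on $Q$ at time $u$ is within $CR^de^{-R/2}$ of the marginal of $(P_{u-\theta-s_*}f)\pi$. This marginal has the form
$$(1+g)\pi|_Q,\qquad \|g\|_2\le Ce^{-\gamma'(u-\theta-s_*)}. \tag{4.4}$$
Summing over the initial particles gives
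$$E[e^{\gamma'\theta};\theta\le u]\le CR^d(u+1),\qquad P[\theta>u-s_*]\le CR^de^{s_*-u}. \tag{4.5}$$
Average (4.4) over the death times and apply (4.1). ∎

In particular, for any two initial laws, the laws on $Q$ at time $u$ are within total variation distance
$$\vartheta(R,u):=\exp(C\log^2R-\alpha u/2).$$

## 5. Forgetting a single particle

Convergence in each box does not by itself prevent information about the initial state from being stored in long-range correlations. We now rule this out, even for an observer who is given the noise far away.

For a union $\Lambda$ of unit cubes, define
$$Z_t^\Lambda(x):=\big(X_t^x,\ \omega|_{\Lambda^c\times[0,t]}\big),\qquad \Delta_t^\Lambda(x,y):=\|\mathrm{Law}\,Z_t^\Lambda(x)-\mathrm{Law}\,Z_t^\Lambda(y)\|.$$
Then $\Delta_t^\Lambda$ is a pseudometric, and it decreases as $t$ or $\Lambda$ increases. We first show that a particle added at a *typical* place is forgotten.

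**Lemma 5.1.** *Let $\Lambda$ be a cube of side $R\le L/6$, and let $2\le t\le\sqrt R$. For every $x$,*
$$R^{-d}\int_\Lambda \mathbf 1_{\{v\text{ free}\}}\,\Delta_t^\Lambda(x,x+v)\,dv\le C(t/R)^{1/3}+2\vartheta(R,t-1).$$

*Proof.* Let $U=X_t^x\cap\Lambda$, and let $\mathcal F$ denote the noise up to time 1. By maximal coupling, we can generate from $(X_1^x,U)$ and independent randomness a variable $\tilde U$ which is independent of $\mathcal F$ and satisfies
$$P[\tilde U\ne U\mid\mathcal F]\le\vartheta(R,t-1).$$

Let $\omega_{\rm out}$ be the noise outside $\Lambda$ during $[0,t]$. Let $\omega'_{\rm out}$ and $\omega'_{\rm in}$ be the noise outside and inside $\Lambda$ during $(1,t]$. Consider the attempts within distance 1 of $\partial\Lambda$. Let $b$ record which of these in $\omega_{\rm out}$ succeed, and let $b'$ do the same for $\omega'_{\rm in}$. Each record has expected length at most $CR^{d-1}t$. Moreover, $Z_t^\Lambda(x)$ is a function of $(U,\omega_{\rm out},b)$, and $U$ is a function of $(\mathcal F,\omega'_{\rm in},b')$.

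Let $\xi$ be the set of attempts in $\Lambda\times[0,1]$, and put $\tilde Z=(\tilde U,\omega_{\rm out},b)$. The chain rule for mutual information gives
$$\begin{aligned}I(\xi;\tilde Z)&\le I(\mathcal F;\tilde U,\omega'_{\rm out})+CR^{d-1}t\\&\le I(\omega'_{\rm out};\mathcal F,\tilde U)+CR^{d-1}t\\&\le I(\omega'_{\rm out};\mathcal F,\omega'_{\rm in},b')+CR^{d-1}t\ \le\ C'R^{d-1}t.\end{aligned}\tag{5.1}$$
The second line uses the independence of $\tilde U$ and $\mathcal F$. The last step uses the independence of $\omega'_{\rm out}$ and $(\mathcal F,\omega'_{\rm in})$.

Let $\tilde Z^{a}$ be constructed in the same way, with an extra attempt at $a=(v,r)\in\Lambda\times[0,1]$. Writing KL for relative entropy, we have
$$I(\xi;\tilde Z)\ge\lambda\int \mathrm{KL}(\tilde Z^a\,|\,\tilde Z)\,da. \tag{5.2}$$
To see this, take $h$ bounded away from 0 and $\infty$, and set
$$F(\xi,z)=\sum_{a\in\xi}\log h(a,z)-\lambda\int(h(a,z)-1)\,da.$$
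Then $e^F$ has mean 1 under the product of the marginals, so $I(\xi;\tilde Z)\ge EF(\xi,\tilde Z)$. Evaluate the right side by the Mecke formula and optimize over $h$.

Now suppose $v$ is free for $x$, and $r\le\kappa\le1$. Adding the attempt $(v,r)$ has the same effect as starting from $x+v$, unless before time $\kappa$ there is another attempt in $B(v)$ or a ring in the cell of $v$. Therefore
$$\Delta_t^\Lambda(x,x+v)\le C\kappa+2\vartheta(R,t-1)+\|\mathrm{Law}\,\tilde Z^{(v,r)}-\mathrm{Law}\,\tilde Z\|.$$
By (5.1), (5.2) and Pinsker's inequality, the average of the last term over $\Lambda\times[0,\kappa]$ is at most $C(t/(\kappa R))^{1/2}$. Take $\kappa=(t/R)^{1/3}$. ∎

To *resample* a set means to replace the particles in it by a sample from $\pi_L$, conditioned on the particles outside it. We use resampling to pass from typical places to all places.

**Lemma 5.2.** *For every sufficiently large integer $s$ there is $R_1$ such that, for all large $L$, all $x$, and all free $v$ with $\mathrm{dist}(v,\Lambda^c)\ge R_1$,*
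$$\Delta_{2s}^\Lambda(x,x+v)\le s^{-d-1}.$$

*Proof.* Put $R=s^{10d+8}$, and centre all cubes at a lattice point nearest to $v$. By monotonicity we may take $\Lambda$ to be the cube of side $4R$. By (4.2), there is a cube $W$ of side at most $Cs$ such that $X_s^x$ and $X_s^{x+v}$ agree outside $W$ with probability at least $1-Ce^{-s}$.

Let $\psi(y):=E\Delta_s^\Lambda(y,y^*)$, where $y^*$ is $y$ with $W$ resampled. If $y$ and $y'$ agree outside $W$, then $\Delta_s^\Lambda(y,y')\le\psi(y)+\psi(y')$. Using common noise up to time $s$, we obtain
$$\Delta_{2s}^\Lambda(x,x+v)\le E\psi(X_s^x)+E\psi(X_s^{x+v})+Ce^{-s}. \tag{5.3}$$

We first bound the mean of $\psi$ in equilibrium. Integrate Lemma 5.1 against $\pi_L$ and use translation invariance. Every cube of side $R$ that contains a unit cube of $W$ lies in $\Lambda$, so
$$\int\pi_L(dy)\int_W\mathbf 1_{\{w\text{ free}\}}\Delta_s^\Lambda(y,y+w)\,dw\le Cs^d\big((s/R)^{1/3}+\vartheta(R,s-1)\big)=:\varepsilon_s.$$

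Take a finite partition of the range of $Z_s^\Lambda$. For each part $G$, apply Lemma 4.2(a) in $W$, conditionally on the outside, to the function $y\mapsto P[Z^\Lambda_s(y)\in G]^{1/2}$. Sum over $G$ and refine the partition. This bounds the mean squared Hellinger distance between the laws of $Z^\Lambda_s(y)$ and $Z^\Lambda_s(y^*)$ by $C\varepsilon_s$. Hence
$$\int\psi\,d\pi_L\le C\varepsilon_s^{1/2}=o(s^{-d-1}).$$

Next, $\psi$ is nearly local. Outside an event of probability $CR^de^{-R/2}$, two things hold at time $s$:

- the state in the cube of side $6R$ does not depend on the initial state outside the cube of side $8R$;
- the state outside the cube of side $6R$ is determined by the initial state and the noise outside $\Lambda$.

Thus $\psi(y)$ depends only on $y$ in the cube of side $8R$, up to an error $CR^de^{-R/2}$. By Lemma 4.4, each expectation in (5.3) is at most
$$\int\psi\,d\pi_L+\vartheta(8R,s)+CR^de^{-R/2}=o(s^{-d-1}).\qquad∎$$

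**Lemma 5.3.** *For all large $L$, all $\Lambda$, $t$ and $x$, and all free $v$,*
$$\Delta_t^\Lambda(x,x+v)\le C\big(e^{-ct}+e^{-c\,\mathrm{dist}(v,\Lambda^c)}\big).$$

*Proof.* Index unit cubes by lattice points. Let $\phi_t(z)$ be the supremum of the left side over $x$ and over free $v$ in the cube $z$. Suppose that this cube is at distance at least $R_1$ from $\Lambda^c$.

Take a test function of $Z^\Lambda_{2s+t}$ with values in $[0,1]$. Let $F(y,\omega_{\rm out})$ be its expectation given that $Z^\Lambda_{2s}=(y,\omega_{\rm out})$. Adding a particle to $y$ in the cube $w$ changes $F$ by at most $\phi_t(w)$.

Let $W$ be a cube of side $Cs$ about $z$, with $C$ large, and write
$$F(y,\cdot)=F(y\setminus W,\cdot)+G(y,\cdot),\qquad |G|\le C\sum_{w\in W}\phi_t(w).$$
Compare the means of $G$ under the two initial states using Lemma 5.2. Compare the means of the first term using common noise and (4.2). This gives
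$$\phi_{2s+t}(z)\le Cs^{-d-1}\sum_{w\in W}\phi_t(w)+C\sum_{w\notin W}e^{-|w-z|}\phi_t(w)=:\sum_w q(z,w)\phi_t(w).$$

Fix $s$ so large that $\sum_wq(z,w)e^{|w-z|/s}\le1/2$. Let $r(z)$ be the distance from the cube $z$ to $\Lambda^c$. Since $\phi\le1$, induction on $j$ gives
$$\phi_{2sj}(z)\le2^{-j}+e^{-(r(z)-R_1)/s}.$$
The lemma follows because $\phi_t$ decreases in $t$. ∎

## 6. Proof of Theorem 2.1

From now on all times are $O(\log n)$. Put $\ell=\lceil\log n\rceil^3$, and let $Q_j$ be the cube of side $2j\ell$ about a given lattice point. Call a quantity *negligible* if it is $O(n^{-K})$ for every $K$.

By (4.2), outside an event of negligible probability, the state in each unit cube is a fixed function of the initial state and the noise at distance less than $\ell$. We call this *locality*. When using it, we replace the process by these local functions, which changes all distances negligibly.

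We begin with an elementary inequality.

**Lemma 6.1.** *Let $\mu_J,\nu_J$ be probability measures indexed by $J\subset\{1,\dots,k\}$. Set*
$$h=\max_{J\ne\emptyset}H(\mu_J,\nu_J),\qquad h'=\max_JH(\nu_J,\nu_\emptyset),\qquad e=\Big\|\sum_J(-1)^{|J|}(\mu_J-\nu_J)\Big\|.$$
*Then $H^2(\mu_\emptyset,\nu_\emptyset)\le C_k(h^2+hh'+e)$.*

*Proof.* Let $a_J^2$ and $b_J^2$ be the densities relative to a common measure, with $a=a_\emptyset$ and $b=b_\emptyset$. Let $\sigma$ be the density of the alternating sum. Then
$$|a^2-b^2|\le|\sigma|+\sum_{J\ne\emptyset}|a_J-b_J|\big(|a_J-b_J|+2|b_J-b|+2b\big).$$
Multiply by $|a-b|/(a+b)\le1$, integrate, and apply the Cauchy–Schwarz inequality. With $H=H(\mu_\emptyset,\nu_\emptyset)$, this gives $H^2\le2e+2^kh(h+2h'+2H)$, and the result follows. ∎

The next result improves Lemma 5.3 to the optimal rate.

**Proposition 6.2.** *Let $\tau,\varepsilon>0$ and $j\in\mathbb N$. There is $j'\ge j$ with the following property. If $t/\log n\to\tau$, then for all large $L$ and all $x,x'$ that agree outside $Q_j$,*
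$$H^2\big(\mathrm{Law}\,Z_t^{Q_{j'}}(x),\ \mathrm{Law}\,Z_t^{Q_{j'}}(x')\big)\le n^{-\alpha\tau+\varepsilon}.$$

*Proof.* We show by induction on $m$ that the statement holds, for all $\tau,\varepsilon,j$, with $\alpha$ replaced by $(1-2^{-m})\alpha$. This suffices, and the case $m=0$ is trivial.

Assume the case $m$. Fix a small $\delta>0$, and put $s=\delta\log n$ and $u=t-s$. Fix a large integer $k$, and for $1\le i\le k$ define the shells
$$S_i=Q_{j+10i+1}\setminus Q_{j+10i-1},\qquad \Lambda_i=Q_{j+10i+2}\setminus Q_{j+10i-2}.$$
Put $p=j+10k+1$, so that every $S_i$ lies in $Q_p$. Let $j'$ be given by the induction hypothesis for $(\tau-\delta,\varepsilon,p+5)$.

Start the process from $x$. At time $u$, resample the shells $S_i$ with $i\in J$, and then continue until time $t$. Let $\mu_J$ be the resulting law of $Z_t^{Q_{j'}}$. Define $\nu_J$ in the same way from $x'$. We estimate the three quantities in Lemma 6.1.

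*Step 1: the bound on $e$.* Condition on the history up to time $u$. Condition also on one new sample for each shell, to be used for every $J$, and on the later noise outside $\bigcup_i\Lambda_i$.

By locality, the final states in the $k$ regions $Q_{j+10i+3}\setminus Q_{j+10i-3}$ are then independent. The rest of the output is fixed and does not depend on $J$. The state in the $i$th region has one law $\rho_i'$ if $i\in J$, and another law $\rho_i$ otherwise. So the conditional alternating sum is $\bigotimes_i(\rho_i-\rho_i')$.

The numbers $\|\rho_i-\rho_i'\|$ depend on the later noise in disjoint regions, so they are independent given the history and the samples. Each has mean at most $C\ell^dn^{-c\delta}$. This follows from Lemma 5.3 with $\Lambda=\Lambda_i$, on removing the old particles of $S_i$ one at a time and then adding the new ones.

Thus $e\le(C\ell^dn^{-c\delta})^k$, up to a negligible term. We choose $k$ so that $e\le n^{-\tau-2}$ for large $L$.

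*Step 2: the bound on $h$.* Let $i\in J$. The output depends on the history up to time $u$ only through two pieces of data:

- the *inner data*, $X_u\cap Q_{j+10i-1}$;
- the *outer data*, namely $X_u\setminus Q_{j+10i+1}$ and the noise outside $Q_{j'}$.

By locality these are independent, and the outer data are the same for $x$ and $x'$. Applying Lemma 4.4 to the inner data gives $h^2\le n^{-\alpha(\tau-\delta)+o(1)}$.

*Step 3: the bound on $h'$.* Let $Y$ be the stationary process driven by the same noise. Let $\tilde x$ consist of $Y_0\cap Q_{p+4}$ together with $x'\setminus Q_{p+5}$, and define $\tilde\nu_J$ from this random initial state. By the induction hypothesis at time $u$, and convexity,
$$H^2(\nu_J,\tilde\nu_J)\le n^{-(1-2^{-m})\alpha(\tau-\delta)+\varepsilon}\quad\text{for every }J. \tag{6.1}$$

We claim that $\|\tilde\nu_J-\tilde\nu_\emptyset\|$ is negligible. Let $\mathcal T$ be the trajectory of $Y$ outside $Q_{p+1}$ during $[0,u]$. The time reversal of $Y$ is a copy of $Y$. Resampling its initial state within $Q_p$ preserves its law, and by locality does not change its trajectory outside $Q_{p+1}$. Therefore the law of $(Y_u,\mathcal T)$ changes negligibly when the shells are resampled in $Y_u$.

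The noise outside $Q_{p+2}$ can be generated from $\mathcal T$. Indeed, its effective events can be read off from $\mathcal T$. Given the whole trajectory, its failed attempts and its rings in empty cells form a Poisson process whose intensity is determined by $\mathcal T$.

By locality, $X_u^{\tilde x}$ equals $Y_u$ on $Q_{p+3}$, and elsewhere it is a function of $Y_0$ and the noise outside $Q_{p+2}$. So $Z_u^{Q_{j'}}(\tilde x)$ is obtained from $(Y_u,\mathcal T)$ by a kernel that commutes with resampling the shells. This proves the claim. Hence $h'^2$ is at most a constant times the right side of (6.1).

Lemma 6.1 now gives
$$H^2(\mu_\emptyset,\nu_\emptyset)\le n^{-(1-2^{-m-1})\alpha(\tau-\delta)+\varepsilon/2+o(1)}.$$
Taking $\delta$ small completes the induction. ∎

*Proof of Theorem 2.1.* Let $t=\tau\log n$. Suppose first that $\alpha\tau>1$. Take $j'$ from Proposition 6.2, with $j=2$ and $\varepsilon<\alpha\tau-1$.

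Partition the torus into boxes with integer sides between $\ell$ and $2\ell$. Colour them with a bounded number of colours, so that the cubes $Q_{j'+2}$ about boxes of the same colour are disjoint. We can pass from any $x$ to the empty configuration by deleting the particles of one colour at a time.

Consider one such step. Condition on the noise outside the cubes $Q_{j'}$ about the boxes of that colour. By locality, the final states in the corresponding cubes $Q_{j'+1}$ are independent, and elsewhere the two final states agree. For each cube, the mean conditional value of $H^2$ is bounded by Proposition 6.2. By subadditivity, the two laws of $X_t$ satisfy
$$H^2\le Cn\cdot n^{-\alpha\tau+\varepsilon}\to0.$$
Hence $\sup_x\|\mathrm{Law}(X_t^x)-\mathrm{Law}(X_t^\emptyset)\|\to0$, and so $D_L(t)\to0$.

Next suppose $\tau<1$. Start from a configuration with at least $cn$ particles. With probability tending to 1, some of them survive to time $t$. Under $\pi_L$ there is almost surely no particle at any of these locations, so $D_L(t)\to1$.

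Finally suppose $2\gamma\tau<1$, and choose $\gamma_1>\gamma$ with $2\gamma_1\tau<1$. Bounded local functions are dense in $L^2(\pi)$. So there is such a function $f$, of mean zero, whose spectral measure charges $[0,\gamma_1]$. Then $\|P_tf\|_2\ge ce^{-\gamma_1t}$, and there are configurations $y,y'$ with
$$P_tf(y)-P_tf(y')\ge cn^{-\gamma_1\tau}.$$

Place $M\ge cn/\ell^d$ disjoint copies of $Q_2$ in the torus, and fix $K\in\mathbb N$. For $0\le i\le K$, define an initial state by putting a translate of $y\cap Q_1$ in $\lfloor iM/K\rfloor$ of the copies, and a translate of $y'\cap Q_1$ in the others.

Let $F$ be the sum of the $M$ corresponding translates of $f$. By locality, $F(X_t)$ has variance $O(M)$ for each $i$. Its means for different $i$ are at least $cMn^{-\gamma_1\tau}/K\gg\sqrt M$ apart. So these $K+1$ laws concentrate on disjoint events, one of which has $\pi_L$-probability at most $1/K$. Thus $\liminf D_L(t)\ge1-1/K$, and $K$ was arbitrary. ∎

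## 7. Proof of Theorem 2.2

Now $\gamma>1/2$, so $\alpha=1$, and $t=\log n+a$. The *conditioned process* from $x$ is the process conditioned on all initial particles dying by time $t$. Equivalently, the clock of each initially occupied cell is conditioned to ring during $[0,t]$. The noise remains independent from cell to cell, and the attempts are unaffected, so locality still holds.

**Lemma 7.1.** *There are $j'$ and $c_1>0$ such that, for all large $L$ and all $x,x'$ that agree outside $Q_2$, the conditioned processes satisfy*
$$H^2\big(\mathrm{Law}\,Z_t^{Q_{j'}}(x),\ \mathrm{Law}\,Z_t^{Q_{j'}}(x')\big)\le n^{-1-c_1}.$$

*Proof.* Put $\gamma'=\min\{\gamma,1\}$ and $c_2=\frac12\min\{2\gamma'-1,\,1/(4d)\}$. Take $\delta=c_2/10$, $s=\delta\log n$ and $u=t-s$. Define the shells and the laws $\mu_J,\nu_J$ as in the proof of Proposition 6.2, with $j=2$, using the conditioned noise. Let $j'$ be given by that proposition for $(1-\delta,\delta,p+5)$. We again apply Lemma 6.1.

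*The bound on $e$.* The probability that two initial particles in $Q_{j'+2}$ survive to time $u$ is at most $n^{-2+2\delta+o(1)}$. Otherwise, given the history, the later noise in $Q_{j'+2}$ is unconditioned except in at most one cell. Step 1 then applies to at least $k-1$ of the factors. For large $k$ we obtain $e\le n^{-3/2}$.

*The bound on $h'$.* By locality, the conditioning outside $Q_{j'+2}$ has a negligible effect on $H(\nu_J,\nu_\emptyset)$. Removing the conditioning inside $Q_{j'+2}$ changes each law by $O(\ell^d/n)$ in total variation. Step 3, with Proposition 6.2 in place of the induction hypothesis, then gives $h'^2\le Cn^{-1+2\delta}$.

*The bound on $h$.* Let $i\in J$ and $Q=Q_{j+10i}$. As in Step 2, $\mu_J$ and $\nu_J$ are obtained, up to negligible errors, by applying one and the same kernel to the respective laws of
$$V:=\big(X_u\cap Q,\ \omega|_{Q\times(u,t]}\big).$$
We compare each of these laws with the product $\Pi$ of $\pi|_Q$ and unconditioned noise.

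Use $A$, $s_*$ and $\theta$ as in the proof of Lemma 4.4. We may discard the event that two initial particles in $A$ live beyond time $3u/4$, since its probability is at most $n^{-3(1-\delta)/2+o(1)}$. Three cases remain.

(i) *$\theta\le u-s_*$.* The later noise in $Q$ is unconditioned. By (4.4) and (4.5), this case contributes at most $n^{-\gamma'(1-\delta)+o(1)}$ to the norm $\|g\|_2$ in (4.1).

(ii) *One particle $v$ dies at a time $\theta\in(u-s_*,u]$.* Until time $\theta$, the other particles follow the dynamics on $A\setminus B(v)$. We have $\pi_{A\setminus B(v)}\le e^{\lambda\beta}\pi_A$. So by Lemma 4.3, the density of their law at time $\theta$ has bounded norm in $L^2(\pi_A)$. The same then holds at time $u$. By Lemma 4.1, the density of $V$ has bounded norm in $L^2(\Pi)$.

(iii) *One particle $v$ is alive at time $u$.* The state is $y+v$, where the density of $y$ has bounded norm in $L^2(\pi_A)$, as in (ii). The later noise is independent of $y$. It is conditioned only on a ring in the cell of $v$, so its density is at most 2.

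To handle (iii), put $\zeta=n^{-1/(2d)}$. Move $v$ to a point $v'$, chosen uniformly in a fixed subcube of its cell that has side $\zeta$ and contains $v$. By the Cauchy–Schwarz inequality, $v'$ fails to be free for $y$ with probability at most $C\sqrt\zeta$. We discard this event.

The set $B(v)\triangle B(v')$ has volume at most $C\zeta$. So the move affects the resampling or a later attempt with probability at most $C(1+s)\zeta$. The moved particle itself is dead by time $t$. Hence the move changes the output with probability at most $C\sqrt\zeta$. On the other hand, by the Mecke formula, the density of $y+v'$ has norm at most $C\zeta^{-d/2}=Cn^{1/4}$ in $L^2(\pi_A)$.

Cases (ii) and (iii) together have probability at most $n^{-1+\delta+o(1)}$. By (4.1), the squared Hellinger distance from either $\mu_J$ or $\nu_J$ to the image of $\Pi$ is therefore at most
$$n^{o(1)}\Big(n^{-2\gamma'(1-\delta)}+n^{-3/2+2\delta}+n^{-1+\delta-1/(4d)}\Big).$$
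Thus $h^2\le n^{-1-c_2}$ for large $L$.

Lemma 6.1 now bounds the required squared distance by $Cn^{-1-c_2/2+\delta}$, so we may take $c_1=c_2/4$. ∎

*Proof of Theorem 2.2.* Let $m_x$ be the law of the conditioned process at time $t$. The colouring argument of Section 6, with Lemma 7.1 in place of Proposition 6.2, gives
$$\sup_x\|m_x-m_\emptyset\|\to0. \tag{7.1}$$

To identify this common law, consider the stationary process $Y$. Let $N$ be the event that no particle is alive throughout $[0,t]$. The law of $Y_t$ given $N$ is a mixture of the laws $m_x$. By reversibility,
$$P[N\mid Y_t]=(1-e^{-t})^{|Y_t|}.$$

By locality, the variance of $|Y_t|$ given $Y_0$ is $O(n\ell^d)$. By Lemma 4.4, its conditional mean varies by only $o(n)$ as $Y_0$ varies. So $P[N\mid Y_t]/P[N]$ is bounded and tends to 1 in probability. The law of $Y_t$ given $N$ is therefore within $o(1)$ of $\pi_L$. With (7.1), this gives $\sup_x\|m_x-\pi_L\|\to0$.

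Finally, $\mathrm{Law}(X_t^x)$ is the sum of $(1-e^{-t})^{|x|}m_x$ and a measure singular with respect to $\pi_L$. This proves the first assertion. Maximizing over $|x|$ gives the second. ∎
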